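\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\let\mc\mathcal
\let\al\alpha
\let\ka\kappa
\let\La\Lambda
\let\si\sigma
\let\om\omega
\let\eps\varepsilon
\let\ox\otimes
\let\wh\widehat
\let\ge\geqslant
\let\le\leqslant
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\cB{{\mc B}}
\def\cF{{\mc F}}
\def\cJ{{\mc J}}
\def\cL{{\mc L}}
\def\cN{{\mc N}}
\def\cO{{\mc O}}
\def\cP{{\mc P}}
\def\gl{\mathfrak{gl}}
\def\Sing{\operatorname{Sing}}

\begin{document}

\title[Eigenvectors and Jordan Form of $p$-Curvature]
{All Eigenvectors and the Jordan Form of $p$-Curvature Operators
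for Geometric Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{qKZ connection, $p$-curvature, Bethe algebra, discrete integral,
Cartier isomorphism}
\subjclass[2020]{81R50, 33C70, 33D80}

\begin{abstract}
Tarasov and Varchenko obtained eigenvectors of the $p$-curvature operators of the
rational qKZ connection as finite hypergeometric sums. We show that their summation
identifies the discrete cohomology of a master function with a Frobenius-twisted
Bethe algebra. For tensor products of $\gl_2$ Verma modules, step $a\notin\F_p$ and
twist $\ka\ne1$, this gives all eigenvectors and all Jordan chains, in every degree,
for all highest weights, and at every regular point. Moreover, the $p$-curvature
operators are simultaneously conjugate to the XXX Hamiltonians with Frobenius-twisted
parameters. The conjugacy extends to $a\in\F_p^\times$ and to $\ka=1$ under one
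additional condition each. Examples show that neither condition can be dropped.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

In characteristic $p$, an additive discrete flat connection returns a vector to its
initial fiber after $p$ steps in one direction. The resulting commuting operators are
the $p$-curvature operators. Tarasov and Varchenko \cite{TV} attached a finite
hypergeometric sum to every regular solution of the Bethe ansatz equations, and proved
that the sum is either zero or a common eigenvector of these operators. In this paper
we show that the same sum, together with its Taylor coefficients, gives all
eigenvectors and the whole Jordan structure.

\smallskip
Let $\K$ be an algebraically closed field of characteristic $p>2$. Fix $n\ge2$,
$r\ge1$, $a,\ka\in\K^\times$, and $\La_1,\dots,\La_n\in\K$. Let $V$ be the degree-$r$
subspace of the tensor product $M_{\La_1}\ox\dots\ox M_{\La_n}$ of $\gl_2$ Verma
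modules. Let $K_m(x)$, $m=1,\dots,n$, be the qKZ operators on $V$ with step $a$ and
twist $\ka$, see \eqref{K}. Their $p$-curvature operators are
\[
\tilde K_m(x)=K_m(x+(p-1)a1_m)\cdots K_m(x+a1_m)\,K_m(x),
\]
where $1_m$ is the $m$-th coordinate vector. We call $x\in\K^n$ \emph{regular} if
\begin{equation}\label{reg}
x_i-x_m-\La_i+b\notin a\F_p,\qquad i\ne m,\quad b=0,\dots,r-1 .
\end{equation}
This means that the standard denominators of the $R$-matrices do not vanish on the
orbit $x+a\Z^n$. Set $h(u)=u^p-a^{p-1}u$ and $t_l=h(s_l)$. The sum of \cite{TV} is
\begin{equation}\label{J}
J(s,x)=\sum_{d\in\{0,\dots,p-1\}^r}\mu_d(s)\,W(s+ad,x),\qquad s=(s_1,\dots,s_r).
\end{equation}
Here $W$ is the $V$-valued weight function, and $\mu_d$ is the parallel transport of
a connection of rank one. The Bethe ansatz equations are
\begin{equation}\label{BAE}
\ka^p\prod_{i=1}^n\frac{t_l-h(x_i)+h(\La_i)}{t_l-h(x_i)}\,
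\prod_{j\ne l}\frac{t_l-t_j-h(1)}{t_l-t_j+h(1)}=1,\qquad l=1,\dots,r .
\end{equation}
Suppose that $s$ solves \eqref{BAE} and its orbit avoids all singularities of the
integral representation. Then by \cite[Corollary 6.3]{TV},
\begin{equation}\label{eig}
\tilde K_m(x)\,J(s,x)=\prod_{l=1}^r\frac{t_l-h(x_m)}{t_l-h(x_m)+h(\La_m)}\;J(s,x).
\end{equation}
It is asked in \cite{TV} whether all eigenvectors arise in this way. Appendix B of that
paper gives an eigenbasis for $r=1$, $\La_m\in\F_p^\times$, $a\notin\F_p$, and
generic $x$ and $\ka$.

\smallskip
Our main result involves three more objects.

First, the qKZ operators are homogeneous of degree zero once we restore the Yangian
parameter $\hbar$, which equals $1$ above. Let $K'_m$ be obtained from $K_m$ by the
substitution
\begin{equation}\label{tw}
(x_i,\ \La_i,\ \hbar,\ \ka,\ a)\ \longmapsto\
(h(x_i),\ h(\La_i),\ h(1),\ \ka^p,\ 0).
\end{equation}
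The operators $K'_m$ are the commuting Hamiltonians of an XXX chain.

Second, we replace the set of solutions of \eqref{BAE} by the \emph{twisted Bethe
algebra} $\cB$. This is an explicit quotient of the ring of symmetric polynomials in
$t$, see Sections \ref{sec coh} and \ref{sec tw}. It records multiplicities, as well
as solutions at which the denominators in \eqref{BAE} vanish. The eigenvalue in
\eqref{eig} extends to an element $\psi_m\in\cB$.

Third, for $a\notin\F_p$ we choose an additive subgroup $U\subset\K$ such that
\[
\K=U\oplus a\F_p,\qquad 1\in U .
\]
Every orbit $x+a\Z^n$ has exactly one point in $U^n$. The connection identifies the
$p$-curvature operators at all points of a regular orbit, so nothing is lost by
taking $x\in U^n$.

\begin{thm}\label{main}
Let $a\notin\F_p$ and $\ka\ne1$, and let $x$ be regular. The degree $r$ and the
weights $\La_m$ are arbitrary.
\begin{enumerate}
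\item[(i)] There is $G\in\operatorname{GL}(V)$ such that
$\tilde K_m(x)=G\,K'_m\,G^{-1}$ for $m=1,\dots,n$.
\item[(ii)] Let $x\in U^n$. Then the rational function $J(s,x)$ of $s$ is regular at
every point of $U^r$, and its Taylor expansions define an element $\cJ\in V\ox\cB$.
The map
\[
\cB^*\to V,\qquad \ell\mapsto\ell(\cJ),
\]
is an isomorphism, and $\tilde K_m(x)\,\ell(\cJ)=\ell(\psi_m\cJ)$.
\end{enumerate}
\end{thm}

Thus the common eigenspace with eigenvalues $\gamma_1,\dots,\gamma_n$ consists exactly
of the vectors $\ell(\cJ)$ with $\ell$ vanishing on the ideal
$(\psi_1-\gamma_1,\dots,\psi_n-\gamma_n)$. The theorem requires no genericity, and it
includes the degrees $r\ge p$.

\smallskip
One might expect statement (i) to hold for all $a$ and $\ka$. The two families of
operators do have the same spectrum at every regular point, see Corollary
\ref{cor spec}. We prove that they are conjugate whenever both of the following
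conditions hold, see Theorems \ref{thm eig} and \ref{thm Fp}:
\begin{itemize}
\item if $\ka=1$, then $\La_1+\dots+\La_n-b\notin a\F_p$ for $b=0,\dots,2r-2$;
\item if $a\in\F_p$, then the polynomial
$\prod_i(u-h(x_i))-\ka^p\prod_i(u-h(x_i)+h(\La_i))$ has no multiple roots.
\end{itemize}
If either condition is dropped, the statement is false, see Sections \ref{sec triple}
and \ref{sec res}. We do not determine the Jordan form in general when one of the
conditions fails.

\subsection{Motivating example}

Let $n=2$, and keep the assumptions of Theorem \ref{main}(ii).

Let $r=1$ and $h(\La_1)h(\La_2)\ne0$. Then $\cB$ is the quotient of $\K[t]$ by the
quadratic polynomial obtained from \eqref{BAE}. Suppose that this polynomial has a
double root $h(\si)$, $\si\in U$. The value of $J$ gives only one vector. By Theorem
\ref{main}, the vectors $J(\si,x)$ and $\partial_sJ(\si,x)$ form a basis of $V$, and
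at $s=\si$ we have
\[
\tilde K_m\,\partial_sJ=\psi_m\,\partial_sJ+(\partial_s\psi_m)\,J,\qquad
\psi_m=\frac{h(s-x_m)}{h(s-x_m+\La_m)}\,.
\]
Since $\partial_s\psi_m\ne0$, each $\tilde K_m$ is a Jordan block.

Now let $r=2$ and $\La_1=1$. At $\si=(x_1,x_1-1)$ the left-hand sides of \eqref{BAE}
have the form $0/0$. Nevertheless $h(\si)$ is a point of $\cB$ for every $\ka$. The
corresponding eigenvector is
$J(\si,x)=(x_1-x_2)(x_1-x_2-1)\,e_{21}^2v_{\La_1}\ox v_{\La_2}$.

\subsection{Cartier isomorphism and earlier work}

The main step of the proof is Theorem \ref{thm C}. It says that the summation in
\eqref{J} is an isomorphism from a discrete cohomology space onto $\cB$. This is a
difference analogue of the Cartier isomorphism, cf.\ \cite{OV}. We prove it for
auxiliary variables of any number of colors, as they occur in the master functions of
higher rank. We identify the cohomology with a tensor product only for $\gl_2$.

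Etingof and Varchenko \cite{EV} computed the spectrum of the $p$-curvature for periodic
pencils of differential connections, and obtained conjugacy when the spectrum is
simple. In \cite[Section 6]{EV} they predict the analogous equality of spectra for
difference connections. Koroteev and Smirnov \cite{KS} proved its analogue at roots of
unity for the quantum difference equations of Nakajima varieties; see also \cite{BL}.
Their intertwiner is a power series in the K\"ahler parameters. Theorem \ref{main}
concerns each individual value of the parameters, including those at which eigenvalues
collide. The case $r=1$, $\La_m=1$, $\ka=1$ is studied in \cite{MV}. Multiplicative and
differential versions of \eqref{J} are given in \cite{TV2,TV3}.

Several of our tools have known sources. The weight functions, their exchange relation,
and the hypergeometric cohomology for generic complex parameters are from \cite{TV1}.
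We need these facts over $\Z$ and at special parameters, so we give proofs. The use of
the algebra of functions on a scheme of Bethe solutions follows \cite{MTV}. The shuffle
product goes back to \cite{FO,KoS}, and our coboundaries deform relations of the kind
found in \cite{Fr}. The subgroup $U$ plays the role of the branch of the logarithm in
\cite{GTL}.

\medskip
The exposition has three parts.
\begin{itemize}
\item \textbf{Sections \ref{sec 2} and \ref{sec 3}:} We define the discrete cohomology
and prove the Cartier isomorphism.
\item \textbf{Sections \ref{sec 4} and \ref{sec 5}:} We identify the fiber of the qKZ
connection with the dual of the cohomology and prove Theorem \ref{main}, together with
its version for $\ka=1$.
\item \textbf{Section \ref{sec 6}:} We treat $a\in\F_p^\times$ and give the two
counterexamples.
\end{itemize}

\section{Discrete flat connection of rank one}\label{sec 2}

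\subsection{Definition}

Let $\cO$ be an integral domain in which $2\ne0$, and let $a\in\cO$. Assign a color to
each of the indices $1,\dots,r$. Let $S$ be the group of color-preserving permutations.
Fix polynomials $A_i,B_i,N_{ij}\in\cO[u]$ which depend only on the colors of the
indices. Set
\[
\om_{ij}(u)=
\begin{cases}
N_{ij}(u)/u&\text{if $i$ and $j$ have the same color},\\
N_{ij}(u)&\text{otherwise}.
\end{cases}
\]
For $I\subset\{1,\dots,r\}$, let $1_I\in\Z^r$ be the indicator vector, and set
\[
\al_I(s)=\prod_{i\in I}A_i(s_i)\prod_{i\in I,\,j\notin I}\om_{ji}(s_j-s_i),\qquad
\beta_I(s)=\prod_{i\in I}B_i(s_i)\prod_{i\in I,\,j\notin I}\om_{ij}(s_i-s_j).
\]
Let $\Delta_I$ be the product of $s_i-s_j$ over all pairs $i<j$ of the same color
with $i,j\notin I$. Set $\Delta=\Delta_\varnothing$.

\subsection{Parallel transport}

Whenever parallel transport is used, the polynomials $A_i,B_i,N_{ij}$ are assumed to be
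nonzero. For $d\in\Z_{\ge0}^r$, define
\begin{equation}\label{mu}
\mu_d(s)=\prod_{i=1}^r\prod_{c=0}^{d_i-1}\frac{A_i(s_i+ca)}{B_i(s_i+(c+1)a)}
\prod_{i,j:\,d_i>d_j}\ \prod_{c=0}^{d_i-d_j-1}
\frac{\om_{ji}(s_j-s_i-ca)}{\om_{ij}(s_i-s_j+(c+1)a)}\,.
\end{equation}

\begin{lem}\label{lem mu}
We have $\mu_{1_I}(s)=\al_I(s)/\beta_I(s+a1_I)$ and
$\mu_{d+\bar d}(s)=\mu_d(s)\,\mu_{\bar d}(s+ad)$.
\end{lem}

\begin{proof}
The first formula is a case of \eqref{mu}. For the second it suffices to take
$\bar d=1_{\{l\}}$. Put $z=s+ad$. Increasing $d_l$ by one multiplies the first product
in \eqref{mu} by $A_l(z_l)/B_l(z_l+a)$. It multiplies the contribution of a pair
$\{l,j\}$ by $\om_{jl}(z_j-z_l)/\om_{lj}(z_l-z_j+a)$: this factor is added if
$d_l\ge d_j$, and its inverse is removed if $d_l<d_j$.
\end{proof}

In the next lemma $\cO$ is a field and $a\ne0$. Set $D=\Z^r_{\ge0}$ in characteristic
zero and $D=\{0,\dots,p-1\}^r$ in characteristic $p$. Let $\cL$ be the ring obtained
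from $\cO[s]$ by inverting
\[
B_i(s_i+ca),\quad N_{ij}(s_i-s_j+ca),\quad s_i-s_j+ca,
\qquad i\ne j,\quad c\in\Z,\quad ca\ne0 .
\]
For $d\in D$, set $L(I,d)=\{i\in I: d_i=0\}$.

\begin{lem}\label{lem key}
Let $d\in D$ and $L=L(I,d)$. Then
$\mu_d(s)\,\beta_I(s+ad)\in\beta_L(s)\,\Delta_L^{-1}\cL$.
In particular, $\mu_d\in\Delta^{-1}\cL$.
\end{lem}

\begin{proof}
Write $i\prec j$ if $d_i<d_j$, or if $d_i=d_j$, $i\in I$ and $j\notin I$. By
\eqref{mu}, the function $\mu_d(s)\beta_I(s+ad)$ is the product of an element of $\cL$
and
\[
\prod_{i\in L}B_i(s_i)\prod_{i\prec j}\om_{ij}(s_i-s_j).
\]
We have $i\prec j$ for all $i\in L$, $j\notin L$, and these factors together with the
first product give $\beta_L$. All other pairs $i\prec j$ lie outside $L$, and each
unordered pair occurs at most once. For the last claim take $I=\varnothing$.
\end{proof}

\subsection{Discrete cohomology and Bethe algebra}\label{sec coh}

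Let $\cF=\cO[s]^S$. A \emph{cochain} is a family $G=(G_I)$ of polynomials in $s$,
indexed by the nonempty subsets $I$, such that $wG_I=G_{w(I)}$ for $w\in S$. Its
\emph{coboundary} is
\begin{equation}\label{delta}
\delta G=\sum_I\bigl(\beta_I(s)\,G_I(s)-\al_I(s)\,G_I(s+a1_I)\bigr).
\end{equation}
The product $\Delta\,\delta G$ is an antisymmetric polynomial, so $\delta G\in\cF$.
Let $\cN\subset\cF$ be the module of coboundaries. The \emph{discrete cohomology} is
\[
H=\cF/\cN .
\]
Both $\cF$ and the module of cochains have bases of orbit sums of monomials. Hence the
formation of $H$ commutes with change of the ring $\cO$. By Lemma \ref{lem mu},
\begin{equation}\label{nabla}
\delta G=\sum_I(1-\nabla_I)(\beta_IG_I),\qquad
(\nabla_IX)(s)=\mu_{1_I}(s)\,X(s+a1_I).
\end{equation}

If $a=0$, then $\cN$ is an ideal, and we call $H$ the \emph{Bethe algebra}. Its
\emph{points} are the common zeros of $\cN$, taken up to the action of $S$.

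\begin{lem}\label{lem pts}
Let $\cO$ be a field and $a=0$. Let $\tau$ be a point of $H$, and let $I$ be a subset
preserved by the stabilizer $S_\tau$. Then $\al_I(\tau)=\beta_I(\tau)$.
\end{lem}

\begin{proof}
The functions $\al_I,\beta_I$ are regular at $\tau$. Choose an $S_\tau$-invariant
polynomial $g$ with $g(\tau)=1$ which vanishes to order greater than $\deg\Delta$ at
the other points of the orbit $S\tau$. Then
$\sum_{w\in S/S_\tau}w\bigl((\beta_I-\al_I)g\bigr)$ is a coboundary, and its value at
$\tau$ is $\beta_I(\tau)-\al_I(\tau)$.
\end{proof}

If $S_\tau$ is trivial, the equations of Lemma \ref{lem pts} are also sufficient, by
\eqref{delta}. If moreover all $\beta_{\{l\}}(\tau)$ are nonzero, they reduce to the
usual Bethe ansatz equations $\al_{\{l\}}/\beta_{\{l\}}=1$.

\section{Cartier isomorphism}\label{sec 3}

In this section $\cO=\K$ and $a\ne0$.

\subsection{Frobenius twist}\label{sec tw}

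The polynomial $h(u)=\prod_{c=0}^{p-1}(u+ca)$ is additive, with kernel $a\F_p$. For a
rational function $g(u)$, define its twist $g'$ by
\[
g'(h(u))=\prod_{c=0}^{p-1}g(u+ca).
\]
A prime never denotes a derivative in this paper. Apply Section \ref{sec 2} to the
polynomials $A'_i,B'_i,N'_{ij}$, the variables $t_i=h(s_i)$, and the step $0$. We mark
the resulting objects by primes. The \emph{twisted Bethe algebra} is
\[
\cB=\cF'/\cN',\qquad \cF'=\K[t]^S\subset\cF .
\]
The map $\delta$ is $\cF'$-linear, so $H$ is a finitely generated $\cF'$-module. We have
$\beta'_I(t)=\prod_{c=0}^{p-1}\beta_I(s+ca1_I)$, and similarly for $\al'_I$. Hence
\begin{equation}\label{per}
\beta'_I/\beta_I\in\cL^\times,\qquad
\mu_{d+p1_I}=\mu_d\,\al'_I/\beta'_I .
\end{equation}

For the rest of the section we assume that
\begin{equation}\label{U}
\text{all roots of $B_i$ and $N_{ij}$ lie in a subgroup $U$ with $\K=U\oplus a\F_p$.}
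\end{equation}
No condition is imposed on $A_i$. By \eqref{U}, all elements of $\cL$ are regular on
$U^r$.

\subsection{Discrete integral}

The map $h:U\to\K$ is bijective. So the maximal ideals of $\cF'$ correspond to the
$S$-orbits $\Sigma\subset U^r$. Fix such an orbit, and denote by a hat the completion of
a finitely generated $\cF'$-module at the corresponding ideal. Then
\[
\cP:=\wh{\K[s]}=\prod_{d\in D}\,\prod_{\si\in\Sigma}\K[[s-\si-ad]]
=\cP_0\times\dots\times\cP_{p-1},
\]
where $\cP_k$ collects the factors with $\max_id_i=k$. The shifts $s\mapsto s+ad$
permute the factors. Rational functions are regarded as elements of the total ring of
fractions of $\cP$.

Since $dh/du$ is a nonzero constant, the substitution $t_i=h(s_i)$ identifies
$\wh{\K[t]}$ with $\cP_0$. Completion is exact. Therefore $\wh\cF=\cP^S$ and
$\wh\cF'=\cP_0^S$, while $\wh\cN$ and $\wh\cN'$ consist of the coboundaries of cochains
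with values in $\cP$ and $\cP_0$, respectively. Let $\iota:\cP_0\to\cP$ be extension
by zero.

For $P\in\wh\cF$, define the \emph{discrete integral} as the expansion at $\Sigma$ of
\[
\int P=\sum_{d\in D}\mu_d(s)\,P(s+ad).
\]

\begin{lem}\label{lem reg}
The discrete integral is an $\wh\cF'$-linear map $\wh\cF\to\wh\cF'$, and
$\int\iota X=X$. For $P\in\cF$, the rational function $\int P$ is regular on $U^r$.
\end{lem}

\begin{proof}
We use the following observation.
\begin{itemize}
\item[$(*)$] If $X\in\Delta_L^{-1}\cP_0$ is invariant under all transpositions
$(ij)\in S$ with $i,j\notin L$, then $X\in\cP_0$.
\end{itemize}
Indeed, consider $\si\in\Sigma$ and a factor $s_i-s_j$ of $\Delta_L$. If
$\si_i\ne\si_j$, the factor is a unit at $\si$. Otherwise $(ij)$ fixes $\si$ and changes
the sign of the series $\Delta_LX$, so $s_i-s_j$ divides that series. These factors are
pairwise nonproportional prime elements, which proves $(*)$.

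The function $\int P$ is $S$-invariant and lies in $\Delta^{-1}\cP_0$ by Lemma
\ref{lem key}. So it lies in $\cP_0^S$. Since $\Sigma$ is arbitrary, this also gives the
last claim. Linearity is clear, and only $d=0$ contributes to $\int\iota X$.
\end{proof}

The next lemma refines the discrete Stokes theorem of \cite[Section 3.4]{TV}, which
concerns the value of the integral at a regular solution.

\begin{lem}\label{lem St}
We have $\int\wh\cN\subset\wh\cN'$.
\end{lem}

\begin{proof}
Let $G$ be a cochain with values in $\cP$, and set $X_I=\beta_IG_I$. By \eqref{nabla}
and Lemma \ref{lem mu},
\[
\int\delta G=\sum_I\Bigl(\,\sum_{d\in D}\mu_d(s)X_I(s+ad)
-\sum_{d\in D+1_I}\mu_d(s)X_I(s+ad)\Bigr).
\]
The map $d\mapsto d+p1_{L(I,d)}$ is a bijection $D\to D+1_I$ which does not change
$s+ad$. By \eqref{per},
\[
\int\delta G=\sum_{L\ne\varnothing}(\beta'_L-\al'_L)\,G'_L,\qquad
G'_L=\frac1{\beta'_L}\sum_{(I,d):\,L(I,d)=L}\mu_d(s)\,X_I(s+ad).
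\]
We have $wG'_L=G'_{w(L)}$ for $w\in S$. By Lemma \ref{lem key} and \eqref{per},
$G'_L\in\Delta_L^{-1}\cP_0$. By $(*)$, $G'_L\in\cP_0$. Thus $G'$ is a cochain and
$\int\delta G=\delta'G'$.
\end{proof}

\subsection{The inverse map}

\begin{lem}\label{lem iota}
We have $\iota\,\wh\cN'\subset\wh\cN$ and $\wh\cF=\iota\,\wh\cF'+\wh\cN$.
\end{lem}

\begin{proof}
Let $G'$ be a cochain with values in $\cP_0$. Set
\[
G_I=\beta_I^{-1}\sum_{k=0}^{p-1}\nabla_I^k(\beta'_I\,\iota G'_I).
\]
The $k$-th term equals
\[
(\iota G'_I)(s+ka1_I)\,\prod_{c=0}^{k-1}\al_I(s+ca1_I)
\prod_{c=k+1}^{p-1}\beta_I(s+ca1_I).
\]
It is supported at the points $\si-ka1_I$, $\si\in\Sigma$. At such a point its
denominators take the values $\pm(\si_i-\si_j+(c-k)a)$ with $c\ne k$. These are nonzero
since $U\cap a\F_p=0$. So $G$ is a cochain with values in $\cP$. The operator
$\nabla_I^p$ is multiplication by $\al'_I/\beta'_I$, hence $\delta G=\iota\,\delta'G'$.
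This proves the first claim.

Now let $P\in\cP_k^S$ with $k\ge1$. Consider a point $\si+ad$ with $\max_id_i=k$, and
let $I(d)=\{i:d_i=k\}$. By \eqref{U}, the function $\beta_{I(d)}$ is regular and nonzero
at this point. Let $G_I$ equal $P/\beta_I$ at all such points with $I(d)=I$, and zero
elsewhere. Then $G$ is a cochain, $\sum_I\beta_IG_I=P$, and
$G_I(s+a1_I)\in\cP_{k-1}$. Hence $P-\delta G\in\cP^S_{k-1}$. The second claim follows by
induction on $k$.
\end{proof}

\begin{thm}\label{thm C}
Assume \eqref{U}. For every orbit $\Sigma\subset U^r$, the discrete integral induces an
isomorphism $\wh H\to\wh\cB$. If $\cB$ is finite-dimensional, these maps combine into an
isomorphism of $\cF'$-modules
\[
\mc C:H\to\cB .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem iota}, $\iota$ induces a surjection $\wh\cB\to\wh H$. By Lemmas
\ref{lem reg} and \ref{lem St}, the discrete integral induces a left inverse of this
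surjection. So both maps are isomorphisms. If $\cB$ is finite-dimensional, then $H$ has
finite support, and both modules are the direct sums of their completions.
\end{proof}

\section{Discrete qKZ connection over $\Z$}\label{sec 4}

\subsection{Parameters}

From now on there is one color. Let $a,\hbar,\ka,x_m,y_m\in\cO$, and set
\[
A(u)=\ka\prod_{m=1}^n(u-y_m),\qquad B(u)=\prod_{m=1}^n(u-x_m),\qquad
\om(u)=\frac{u+\hbar}{u}\,.
\]
Set $\La_m=x_m-y_m$ and $|\La|=\La_1+\dots+\La_n$. For $\hbar=1$, the functions
$\mu_{1_{\{l\}}}$ are the functions $\Phi_l$ of \cite{TV}. We write $\cF_r$ or
$\cN(x,y)$ when we need to show the dependence on $r$ or on $x,y$.

The parameters are \emph{regular} if the elements
\[
x_m-y_i-b\hbar+ca,\qquad i\ne m,\quad 0\le b\le r-1,\quad c\in\Z,
\]
are invertible in $\cO$. This agrees with \eqref{reg}. They are \emph{nonresonant} in
the following two cases.
\begin{enumerate}
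\item[(a)] The element $1-\ka$ is invertible. Then we set $\nu=n$.
\item[(b)] We have $\ka=1$, and $|\La|-b\hbar+ca$ is invertible for $0\le b\le 2r-2$
and $c\in\Z$. Then we set $\nu=n-1$.
\end{enumerate}
Each condition for $r$ implies the same condition for all smaller degrees. By the
\emph{universal ring} we mean the polynomial ring over $\Z$ in the parameters, with
$\ka=1$ in case (b), in which the required elements are inverted.

\subsection{Weight function}

The shuffle product of $F\in\cF_k$ and $P\in\cF_{r-k}$ is
\[
F*P=\sum_{|I|=k}F(s_I)\,P(s_{\bar I})\prod_{i\in I,\,j\notin I}\om(s_i-s_j)\in\cF_r,
\]
where $\bar I$ is the complement of $I$. This product is associative, and in top degree
it is the commutative product obtained at $\hbar=0$. For a polynomial $g(u)$, set
$g^{(k)}=g(s_1)\cdots g(s_k)$ and $g^+(u)=g(u+a)$. The $k$-th shuffle power of
$1\in\cF_1$ has degree zero, so it equals $k!$. Hence the $k$-th shuffle power of $g$ is
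$k!\,g^{(k)}$. Formula \eqref{delta} gives
\begin{equation}\label{rel}
(Bg)^{(k)}*F\equiv F*(Ag^+)^{(k)}\pmod\cN .
\end{equation}

Let $V=V_r$ be the free $\cO$-module with basis $f^{\vec r}$, where
$\vec r\in\Z^n_{\ge0}$ and $r_1+\dots+r_n=r$. The weight function is
$W=\sum W_{\vec r}\,f^{\vec r}$, where
\[
W_{\vec r}=w_1^{(r_1)}*\dots*w_n^{(r_n)},\qquad
w_m(u)=\prod_{i<m}(u-y_i)\prod_{i>m}(u-x_i).
\]
Let $\cF^{<q}\subset\cF$ consist of the polynomials of degree less than $q$ in each
variable. It is free of rank $\binom{q+r-1}{r}$, and $W_{\vec r}\in\cF^{<n}$. Let
$\si_{\vec r}$ be the point with coordinates $x_m-b\hbar$, where $1\le m\le n$ and
$0\le b<r_m$.

\begin{lem}\label{lem W}
If $x_m-y_i-b\hbar$ is invertible for $i<m$ and $0\le b\le r-1$, then the polynomials
$W_{\vec r}$ form a basis of $\cF^{<n}$. Over the universal ring, the matrix
$\bigl(W_{\vec r}(\si_{\vec u})\bigr)$ has nonzero determinant, and
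$\beta_L(\si_{\vec u})=0$ for all $L\ne\varnothing$.
\end{lem}

\begin{proof}
Work first over the universal ring. Substitute $x_n,x_n-\hbar,\dots,x_n-(l-1)\hbar$ for
the last $l$ variables in $W_{\vec r}$. We have $w_m(x_n)=0$ for $m<n$, and
$\om(-\hbar)=0$. So a term of the shuffle product survives only if all these variables
are arguments of $w_n$. The result is therefore zero if $r_n<l$. If $r_n=l$, it equals
\[
W_{(r_1,\dots,r_{n-1})}(s_1,\dots,s_{r-l})\,\prod_{j=1}^{r-l}(s_j-x_n+l\hbar)\,
\prod_{b=0}^{l-1}\prod_{i<n}(x_n-y_i-b\hbar),
\]
where the first factor is a weight function for the first $n-1$ sites. By induction on
$n$, the matrix $\bigl(W_{\vec r}(\si_{\vec u})\bigr)$ is triangular with nonzero
diagonal.

These substitution formulas are polynomial identities, so they hold over every residue
field of $\cO$. Apply them to a linear relation among the $W_{\vec r}$, with $l$ the
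largest value of $r_n$ that occurs. Induction on $n$ shows that the relation is trivial.
Since the number of the $W_{\vec r}$ is the rank of $\cF^{<n}$, they form a basis.

Finally, among the coordinates $x_m-b\hbar$ of $\si_{\vec u}$ indexed by $L$, take one
with the smallest $b$. If $b=0$, then $\beta_L(\si_{\vec u})$ contains the factor
$B(x_m)=0$. Otherwise it contains the factor $\om(-\hbar)=0$.
\end{proof}

\subsection{Basis of the cohomology}

\begin{thm}\label{thm free}
If the parameters are nonresonant, then $\cF=\cF^{<\nu}\oplus\cN$. In particular, $H$ is
free of rank $\binom{\nu+r-1}{r}$. If moreover $r!$ is invertible, then $\cN$ consists
of the coboundaries of cochains with $G_I=0$ for $|I|>1$.
\end{thm}

\begin{proof}
It suffices to prove the decomposition over the universal ring.

\emph{The sum is $\cF$.} For $g=u^j$, define $TF=(Bg)*F-F*(Ag^+)$. Left and right
multiplications commute, so
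\[
\frac{T^kF}{k!}=\sum_{i=0}^k(-1)^i\,(Bg)^{(k-i)}*F*(Ag^+)^{(i)} .
\]
By \eqref{rel}, the $i$-th term is congruent to $(-1)^i\binom ki(Bg)^{(k)}*F$. Hence
$T^kF/k!\in\cN$ for $k\ge1$.

Let $M\in\cF_r$ be a monomial symmetric polynomial whose largest exponent $q\ge\nu$
occurs $k$ times. Let $M_0\in\cF_{r-k}$ be obtained by deleting these $k$ exponents, and
take $j=q-\nu$. In case (a), the top-degree part of $T^kM_0/k!$ is $(1-\ka)^kM$, and we
conclude by induction on the degree.

In case (b), $T$ raises the degree by at most $q$. For homogeneous $F$, the part of $TF$
of degree $\deg F+q$ is
\begin{equation}\label{top}
-(|\La|+ja)\sum_l s_l^q\,F(\hat s_l)
+2\hbar\sum_{l<i}\frac{s_l^{q+1}F(\hat s_l)-s_i^{q+1}F(\hat s_i)}{s_l-s_i}\,,
\end{equation}
where $\hat s_l$ is the list of all variables except $s_l$. For $b\le q$ we have
\[
\frac{u^{q+1}v^b-v^{q+1}u^b}{u-v}=u^qv^b+u^{q-1}v^{b+1}+\dots+u^bv^q .
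\]
So the operator \eqref{top} preserves the bound $q$ on the exponents, and raises the
number of exponents equal to $q$ by at most one. When it raises this number, it leaves
the other exponents unchanged. At the $c$-th application to $M_0$, it does so with the
coefficient
\[
-c\,(|\La|+ja)+2\hbar\Bigl(c(r-k)+\binom c2\Bigr).
\]
Therefore
\[
\frac{T^kM_0}{k!}=(-1)^k\prod_{c=1}^k\bigl(|\La|+ja-(2r-2k+c-1)\hbar\bigr)\cdot M+\cdots.
\]
Each omitted term either has smaller degree, or has the same degree, all exponents at
most $q$, and fewer than $k$ exponents equal to $q$. The coefficient of $M$ is
invertible. We conclude by induction on $(\deg M,q,k)$.

\emph{The sum is direct.} Embed the universal ring in $\Q(a,\hbar,x,y)((\ka))$ in case
(a), and in $\Q(a,\hbar,x_1,\dots,x_{n-1},y)((x_n^{-1}))$ in case (b). Let
$\si=\si_{\vec u}$, where $u_m=0$ for $m>\nu$. The coordinates of $\si$ are distinct
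modulo $a\Z$, and all elements of $\cL$ are regular at $\si$. The value $\mu_d(\si)$ has
order at least $d_1+\dots+d_r$. So the Jackson sum
\[
\ell_{\vec u}(P)=\sum_{d\in\Z^r_{\ge0}}\mu_d(\si)\,P(\si+ad)
\]
converges. For $P=\delta G$ it telescopes to the sum of
$\mu_d(\si)\,(\beta_IG_I)(\si+ad)$ over the pairs $(I,d)$ with $L(I,d)\ne\varnothing$.
All these terms vanish by Lemmas \ref{lem key} and \ref{lem W}. Thus
$\ell_{\vec u}(\cN)=0$.

Consider the square matrix of the functionals $\ell_{\vec u}$ on the monomial basis of
$\cF^{<\nu}$. Its term of order zero is the matrix of values at the points
$\si_{\vec u}$. This matrix is nondegenerate by Lemma \ref{lem W} for $\nu$ sites.
Hence $\cF^{<\nu}\cap\cN=0$.

Finally, let $\cN_1\subset\cN$ be the module of coboundaries with $G_I=0$ for $|I|>1$.
If $r!$ is invertible in $\cO$, then $T^kF/k!\in\cN_1$. The first part of the proof gives
$\cF=\cF^{<\nu}+\cN_1$, so $\cN_1=\cN$.
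\end{proof}

\subsection{Rational qKZ connection}

For $\hbar=1$, identify $f^{\vec r}$ with
$e_{21}^{r_1}v_{\La_1}\ox\dots\ox e_{21}^{r_n}v_{\La_n}$, where $v_\La$ generates the
Verma module $M_\La$ of highest weight $[\La,0]$. For any $\hbar$, define operators on
$\bigoplus_rV_r$ by
\[
f\cdot f^{\vec r}=\sum_mf^{\vec r+1_m},\qquad
e\cdot f^{\vec r}=\sum_mr_m\bigl(\La_m-(r_m-1)\hbar\bigr)f^{\vec r-1_m}.
\]
The rational $R$-matrix $R_{\La_1,\La_2}(u)$ commutes with $f$, fixes
$v_{\La_1}\ox v_{\La_2}$, and satisfies
$R_{\La_1,\La_2}(u)\,Z^{12}=Z^{21}R_{\La_1,\La_2}(u)$, where
\[
Z^{12}=e_{21}\ox e_{22}+(e_{11}-u)\ox e_{21},\qquad
Z^{21}=e_{21}\ox e_{11}+(e_{22}-u)\ox e_{21},
\]
see \cite[Section 4.2]{TV}. Let $R^{(i,j)}(u)$ be the matrix of
$R_{\La_i/\hbar,\La_j/\hbar}(u/\hbar)$ acting in the factors $i,j$, in the basis
$(f^{\vec r})$. Let $\ka_{(m)}f^{\vec r}=\ka^{r_m}f^{\vec r}$. The qKZ operators are
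\begin{align}\label{K}
K_m(x)={}&R^{(m,m-1)}(x_m-x_{m-1}+a)\cdots R^{(m,1)}(x_m-x_1+a)\\
\notag
&\times\ka_{(m)}\,R^{(m,n)}(x_m-x_n)\cdots R^{(m,m+1)}(x_m-x_{m+1}).
\end{align}
In $K_m(x)$ and $W(s,x)$ the weights $\La$ are fixed, so a shift of $x$ also shifts $y$.

For an ordering $\pi$ of the sites, let $W^\pi$ be the weight function built in that
order. The index $r_m$ stays attached to the site $m$.

\begin{lem}\label{lem R}
We have $R^{(i,j)}(x_i-x_j)\,W^{\dots,i,j,\dots}=W^{\dots,j,i,\dots}$.
\end{lem}

\begin{proof}
By homogeneity we may take $\hbar=1$. The other sites contribute the same factor to
$w_i$ and $w_j$, so by associativity we may take $n=2$. Then $W^\pi$ has degree at most
one in $s_r$. Expansion at $s_r=\infty$ gives, with $u=x_1-x_2$,
\[
W^\pi(s_1,\dots,s_r)=\bigl((s_r-x_2)f+Z^\pi\bigr)\,W^\pi(s_1,\dots,s_{r-1}),
\qquad\pi=12,\ 21 .
\]
The lemma follows by induction on $r$.
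\end{proof}

By Lemmas \ref{lem W} and \ref{lem R}, the entries of $R^{(i,j)}(x_i-x_j)$ lie in
$\Z[x,y,\hbar]$ with the elements $x_j-y_i-b\hbar$, $0\le b\le r-1$, inverted. So $K_m$ is
defined for all regular parameters, including those with $\hbar=0$. It is invertible if
$\ka$ is.

\subsection{Integral representation}

We need an integral representation in which the coboundaries have no poles. Set
\[
X_m=\prod_l(s_l-x_m),\qquad Y_m=\prod_l(s_l-y_m-a).
\]
In characteristic $p$, also set $X'_m=\prod_l(t_l-h(x_m))$ and
$Y'_m=\prod_l(t_l-h(y_m))$.

\begin{lem}\label{lem IR}
Let the parameters be regular. Then
\begin{equation}\label{IR}
X_m\,W(s,x+a1_m)\equiv Y_m\,K_m(x)\,W(s,x)\quad\bmod\ V\ox\cN(x,y+a1_m).
\end{equation}
If $\cO$ has characteristic $p$, then
\begin{equation}\label{IRp}
X'_m\,W=Y'_m\,\tilde K_m(x)\,W\quad\text{in}\ \ V\ox H .
\end{equation}
\end{lem}

\begin{proof}
Let $\pi$ and $\rho$ be the orderings obtained by moving the site $m$ to the first and
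to the last place, respectively. By Lemma \ref{lem R} and \eqref{K}, formula \eqref{IR}
follows from
\[
X_m\,W^\pi_{\vec r}(s,x+a1_m)\equiv\ka^{r_m}\,Y_m\,W^\rho_{\vec r}(s,x).
\]
Let $F\in\cF_{r-r_m}$ be the product of $X_mY_m$, taken in $r-r_m$ variables, and the
weight function of the other $n-1$ sites. The left-hand side is $B^{(r_m)}*F$. The
right-hand side is $F*\bar A^{(r_m)}$, where $\bar A$ is $A$ with $y_m$ replaced by
$y_m+a$. So the congruence is a case of \eqref{rel}.

Next, we have
\begin{equation}\label{XY}
X_m\,\cN(x+a1_m,y)\subset\cN(x,y),\qquad Y_m\,\cN(x,y)\subset\cN(x,y+a1_m).
\end{equation}
To see this, multiply $G_I$ by $X_m(s-a1_I)$ for the first inclusion and by $Y_m(s)$ for
the second. By \eqref{IR}, \eqref{XY} and induction on $k$,
\begin{align*}
&\prod_l\prod_{c=0}^{k-1}(s_l-x_m-ca)\cdot W(s,x+ka1_m)\\
&\qquad\equiv\prod_l\prod_{c=1}^{k}(s_l-y_m-ca)\cdot
K_m(x+(k-1)a1_m)\cdots K_m(x)\,W(s,x)
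\end{align*}
modulo $V\ox\cN(x,y+ka1_m)$. For $k=p$ this is \eqref{IRp}.
\end{proof}

\subsection{Singular vectors}

The divided powers $e^{(k)}=e^k/k!$ have entries in $\Z[\La,\hbar]$. Let $\Sing V$ be
the common kernel of all $e^{(k)}$, $k\ge1$. If $r!$ is invertible, it is the kernel of
$e$. Set $V^\circ=V$ in case (a) and $V^\circ=\Sing V$ in case (b).

\begin{lem}\label{lem dual}
Let $\cO$ be a field, and let the parameters be regular and nonresonant. Then the map
$\ell\mapsto\ell(W)$ is an isomorphism $H^*\to V^\circ$. In case {\rm(b)}, the map
\begin{equation}\label{dec}
\bigoplus_{j=0}^r\Sing V_j\to V_r,\qquad (v_j)\mapsto\sum_jf^{r-j}v_j,
\end{equation}
is an isomorphism.
\end{lem}

\begin{proof}
By Lemma \ref{lem W} and Theorem \ref{thm free}, the $W_{\vec r}$ span $H$, and in case
(a) they form a basis. It remains to treat case (b).

Set $z_m(u)=\prod_{i\le m}(u-y_i)\prod_{i>m}(u-x_i)$. Then $z_0=B$, $z_n=A$,
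$z_{m-1}=(u-x_m)w_m$ and $z_m=(u-y_m)w_m$. Apply \eqref{top} to one site, with $j=q=0$
and $F=1$, and multiply by $w_m^{(k+1)}$. We get
\[
w_m^{(k)}*z_m-z_{m-1}*w_m^{(k)}=(k+1)(\La_m-k\hbar)\,w_m^{(k+1)} .
\]
Telescoping in $m$ shows that the coefficient of $f^{\vec u}$ in $eW$ is
$W_{\vec u}*A-B*W_{\vec u}\in\cN$. Over the universal ring $H$ has no torsion, so
$e^{(k)}W=0$ in $V_{r-k}\ox H$ for all $k\ge1$. This persists under change of rings.
Hence $H^*$ embeds in $\Sing V$, and $\dim\Sing V_j\ge\binom{n+j-2}{j}$ for $j\le r$.

On $V_j$ we have $e^{(k)}f=fe^{(k)}+\bigl(|\La|-(2j-k+1)\hbar\bigr)e^{(k-1)}$. For
$v\in\Sing V_j$ this gives $e^{(k)}f^lv=0$ if $k>l$, and
\[
e^{(k)}f^kv=\prod_{i=0}^{k-1}\bigl(|\La|-(2j+i)\hbar\bigr)\,v .
\]
Let $(v_j)\ne0$, and let $j$ be the smallest index with $v_j\ne0$. Then $e^{(r-j)}$ takes
the image of $(v_j)$ to a nonzero multiple of $v_j$. So \eqref{dec} is injective. Since
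$\sum_{j\le r}\binom{n+j-2}{j}=\dim V_r$, both claims follow.
\end{proof}

\section{Eigenvectors}\label{sec 5}

In Sections \ref{sec 5} and \ref{sec 6} the parameters lie in $\K$, $\hbar=1$, and
$a,\ka\ne0$. The twisted data of Section \ref{sec tw} are the data of Section
\ref{sec 4} with step $0$ and
\[
\hbar'=h(1),\qquad\ka'=\ka^p,\qquad x'_m=h(x_m),\qquad y'_m=h(y_m),
\]
in agreement with \eqref{tw}. Let $W'$ and $K'_m$ be the corresponding weight function
and operators. Since $h$ is additive with kernel $a\F_p$, the twist preserves regularity
and nonresonance.

\subsection{Eigenvalues}

In the next lemma the step is allowed to lie in $\F_p$, and the element $Y'_m$ need not
be invertible in $\cB$.

\begin{lem}\label{lem psi}
Let the parameters be regular and nonresonant.
\begin{enumerate}
\item[(i)] The ideal $\cN'$ annihilates $H$. Every element of $\cB$ has the same
characteristic polynomial on $H$ and on $\cB$.
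\item[(ii)] There is a unique $\psi_m\in\cB$ such that $K'_mW'=\psi_mW'$ in $V\ox\cB$.
It satisfies $Y'_m\psi_m=X'_m$, and $\tilde K_m(x)W=\psi_mW$ in $V\ox H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cO$ be the local ring, at the given point, of the affine space over $\K$ with
coordinates $a,x,y$. Let $E$ be an algebraic closure of its field of fractions. We prove
the lemma over $\cO$; it then follows over $\K$ by specialization.

By Theorem \ref{thm free}, the modules $H_\cO$ and $\cB_\cO$ are free, so they embed in
$H_E$ and $\cB_E$. The elements $a,1,x_1,\dots,x_n\in E$ are linearly independent over
$\F_p$. Hence \eqref{U} holds over $E$, and $H_E\cong\cB_E$ by Theorem \ref{thm C}. This
proves (i).

We claim that $Y'_m$ is invertible in $\cB_E$. Otherwise some point $\tau$ of $\cB_E$ has
a coordinate equal to $y'_m$. Let $I=\{i:\tau_i\in y'_m+\hbar'\F_p\}$. Then
$\al'_I(\tau)=0$. On the other hand $\beta'_I(\tau)\ne0$, because over $E$ no $x'_i$ lies
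in $y'_m+\hbar'\F_p$. This contradicts Lemma \ref{lem pts}.

Set $\psi_m=X'_m/Y'_m\in\cB_E$. Formula \eqref{IR} for the twisted parameters and formula
\eqref{IRp} give the identities of (ii) over $E$. The coordinates of $W'$ span $\cB_\cO$,
and $K'_m$ has entries in $\cO$. Hence $\psi_m\cB_\cO\subset\cB_\cO$, that is,
$\psi_m\in\cB_\cO$. So the identities hold over $\cO$. Uniqueness holds because the
coordinates of $W'$ span $\cB$.
\end{proof}

\begin{cor}\label{cor conj}
Let the parameters be regular and nonresonant. Assume that $H\cong\cB$ as $\cB$-modules
in every degree $j\le r$. Then the operators $\tilde K_m(x)$ on $V$ are simultaneously
conjugate to the operators $K'_m$.
\end{cor}

\begin{proof}
By Lemmas \ref{lem dual} and \ref{lem psi}, the operator $\tilde K_m$ on $V^\circ$ is the
transpose of $\psi_m$ acting on $H$. The operator $K'_m$ on the space $V^\circ$ for the
twisted parameters is the transpose of $\psi_m$ acting on $\cB$. This proves the claim
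for $\ka\ne1$. For $\ka=1$ both families commute with $f$, and we use \eqref{dec} for
each of them.
\end{proof}

\subsection{Completeness}

The following theorem contains Theorem \ref{main} as the case $\ka\ne1$.

\begin{thm}\label{thm eig}
Let $a\notin\F_p$, and let the parameters be regular and nonresonant. Then the operators
$\tilde K_m(x)$ on $V$ are simultaneously conjugate to the operators $K'_m$.

Let moreover $\K=U\oplus a\F_p$ with $1,x_1,\dots,x_n\in U$. Then $J(s,x)=\int W$ is
regular on $U^r$. Let $\cJ=\mc C(W)\in V\ox\cB$ be the element given by its Taylor
expansions. Then $\ell\mapsto\ell(\cJ)$ is an isomorphism $\cB^*\to V^\circ$, and
\[
\tilde K_m(x)\,\ell(\cJ)=\ell(\psi_m\cJ),\qquad m=1,\dots,n .
\]
\end{thm}

\begin{proof}
A subgroup $U\ni1$ complementary to $a\F_p$ exists since $a\notin\F_p$. Flatness of the
qKZ connection gives $\tilde K_l(x+a1_m)K_m(x)=K_m(x)\tilde K_l(x)$, see
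\cite[Section 5.4]{TV}. The operators $K'_l$ do not change under these shifts. So we may
assume that $x\in U^n$ throughout.

Then \eqref{U} holds, and $J$ is regular on $U^r$ by Lemma \ref{lem reg}. The algebra
$\cB$ is finite-dimensional by Theorem \ref{thm free}. By Theorem \ref{thm C}, the map
$\mc C:H\to\cB$ is an isomorphism of $\cB$-modules, in every degree $j\le r$. The first
claim follows from Corollary \ref{cor conj}. The others follow from Lemmas
\ref{lem dual} and \ref{lem psi}(ii).
\end{proof}

For $\ka\ne1$ and $x\in U^n$, the conjugating operator is explicit:
$G\,\ell(W')=\ell(\cJ)$ for all $\ell\in\cB^*$.

\begin{cor}\label{cor basis}
Under all the assumptions of Theorem \ref{thm eig}, let $\si\in U^r$ run over the points,
up to permutation, for which $h(\si)$ is a point of $\cB$. The vectors $J(\si,x)$ are
linearly independent common eigenvectors of the operators $\tilde K_m(x)$. They form a
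basis of $V^\circ$ if and only if $\cB$ is reduced. If $x_i-x_m\ne b$ for $i\ne m$ and
$b=0,\dots,r-1$, then $\cB$ is reduced for all but finitely many $\ka$.
\end{cor}

\begin{proof}
For the first two claims, let $\ell$ run over the evaluations at the points of $\cB$.
For the last claim, consider $\cB$ over $\K[\ka',(1-\ka')^{-1}]$. It is free of rank
$\binom{n+r-1}r$. At $\ka'=0$ the coboundaries are the sums $\sum_I\beta'_IG_I$. They
vanish at all points $\si'_{\vec r}$, by specialization of Lemma \ref{lem W}. By
assumption these $\binom{n+r-1}r$ points are distinct up to permutation. So the fiber at
$\ka'=0$ is reduced, and the discriminant of $\cB$ is not identically zero.
\end{proof}

\begin{cor}\label{cor spec}
Let $a,\ka\in\K^\times$ be arbitrary and let $x$ be regular. For every polynomial
$\varphi$, the operators $\varphi(\tilde K_1,\dots,\tilde K_n)$ and
$\varphi(K'_1,\dots,K'_n)$ have the same characteristic polynomial.
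\end{cor}

\begin{proof}
This is an identity of regular functions on the irreducible variety of regular
parameters. It holds on the dense subset where $a\notin\F_p$ and $\ka\ne1$.
\end{proof}

\begin{rem}
Let $r<p$ and $a\notin\F_p$, and let the parameters be nonresonant. By Theorem
\ref{thm free}, the ideal $\cN'$ is generated by the sums
$\sum_l(\beta'_{\{l\}}-\al'_{\{l\}})\,t_l^k$, $k\ge0$. With $Q(u)=\prod_l(u-t_l)$, such a
sum is the sum of the finite residues of
\[
u^k\,\frac{B'(u)\,Q(u+\hbar')+A'(u)\,Q(u-\hbar')}{\hbar'\,Q(u)}\,.
\]
So in this case $\cB$ is defined by Baxter's condition that $Q$ divides the numerator.
\end{rem}

\section{Special cases}\label{sec 6}

\subsection{Step in $\F_p$}

Let $a\in\F_p^\times$. Then $\hbar'=0$ and $\om'=1$, and condition \eqref{U} fails.

\begin{thm}\label{thm Fp}
Let $a\in\F_p^\times$, and let the parameters be regular and nonresonant. Assume that
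$B'-A'$ has no multiple roots. Then $\cB$ is reduced, and its points are all multisets of
$r$ roots of $B'-A'$. The operators $\tilde K_m(x)$ are diagonalizable and simultaneously
conjugate to the operators $K'_m$. A common eigenbasis of $V^\circ$ is obtained by
rescaling the vectors $J(\si,x)$ for the step $a+\eps$ and setting $\eps=0$.
\end{thm}

\begin{proof}
The polynomial $B'-A'$ has degree $\nu$. If all coordinates of $\tau$ are among its
roots, then all the polynomials $\beta'_I-\al'_I$ vanish at $\tau$. This gives
$\binom{\nu+r-1}{r}=\dim\cB$ points. So $\cB$ is a product of copies of $\K$. By Lemma
\ref{lem psi}(i), each primitive idempotent has rank one on $H$, hence $H\cong\cB$. The
same holds in smaller degrees, and Corollary \ref{cor conj} applies.

Now take the step $a+\eps$ over $\K[[\eps]]$. Lemma \ref{lem psi} holds over this ring by
its proof. The idempotents lift, so $H^*$ is a direct sum of free modules of rank one,
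one for each point of $\cB$. Over an algebraic closure of $\K((\eps))$ we can choose
$U\supset\K$. By Theorem \ref{thm eig}, each $J(\si,x)$ is a nonzero multiple of
$\ell(W)$, where $\ell$ generates the corresponding summand. At $\eps=0$ these vectors
$\ell(W)$ form an eigenbasis by Lemma \ref{lem dual}.
\end{proof}

\begin{exmp}
Let $a\in\F_p^\times$, $\La_1,\dots,\La_n\in\F_p$, $\ka\ne1$, and let $x$ be regular.
Equations \eqref{BAE} have no solutions, as noted in \cite[Section 7.2]{TV}. However,
$B'-A'=(1-\ka^p)B'$ has simple roots, and the twisted $R$-matrices equal $1$. By Theorem
\ref{thm Fp}, the space $V$ has a basis $(v_{\vec r})$ with
$\tilde K_m(x)\,v_{\vec r}=\ka^{pr_m}v_{\vec r}$.
\end{exmp}

\subsection{A triple root}\label{sec triple}

\begin{thm}\label{thm counter}
Let $p\ge5$, $a=-2$, $n=r=3$ and $\ka\ne1$. There are weights $\La$ and a regular point
$x$ such that the operators $K'_m$ have exactly one common eigenline, while the operators
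$\tilde K_m(x)$ have two linearly independent common eigenvectors.
\end{thm}

\begin{proof}
Choose distinct nonzero $x'_1,x'_2,x'_3$, and define $y'_1,y'_2,y'_3$ by
\[
B'(u)-A'(u)=(1-\ka^p)\,u^3 .
\]
The $y'_i$ are nonzero and differ from all $x'_m$. Let $x,y$ be any preimages under $h$.
These parameters are regular. Set $\xi_m=1/x'_m$ and $\eta_m=1/y'_m$. Since
$\xi_1\ne\xi_2$, after interchanging $x_1$ and $x_2$ if necessary we have
$\xi_1+\eta_1\ne\xi_2+\eta_2$.

\emph{The twisted operators.} Let $\pi_k=t_1^k+t_2^k+t_3^k$. The ideal $\cN'$ contains
$\pi_k$ for all $k\ge3$. Since $p>3$, the algebra $\cB$ is local, and its maximal ideal
$\mathfrak m$ is generated by $\pi_1$ and $\pi_2$. We have $\psi_m=X'_m/Y'_m$, so
\[
\frac{\psi_m}{\psi_m(0)}\equiv
1+(\eta_m-\xi_m)\Bigl(\pi_1+\frac{\xi_m+\eta_m}2\,\pi_2\Bigr)\pmod{\mathfrak m^2}.
\]
Hence the elements $\psi_m-\psi_m(0)$ generate $\mathfrak m$, and the $K'_m$ have exactly
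one common eigenline.

\emph{The $p$-curvature operators.} By Lemmas \ref{lem dual} and \ref{lem psi}, it
suffices to find two independent functionals on $H/\mathfrak mH$. By Theorem
\ref{thm free}, we need only consider cochains $G$ supported on one-element subsets.
Since $a=-2$, the shift $s_l\mapsto s_l+a$ takes $s_l-s_j+1$ to $s_l-s_j-1$. Therefore
\begin{equation}\label{split}
\Delta\,\delta G=\sum_{l=1}^3\bigl(B(s_l)\,g_l(s)-A(s_l)\,g_l(s+a1_{\{l\}})\bigr),
\end{equation}
where $g_l$ is a polynomial divisible by $\prod_{j\ne l}(s_l-s_j+1)$.

Let $\phi_k(u)=\prod_{c=0}^{k-1}A(u+ca)/B(u+(c+1)a)$. These functions are regular and
nonzero at $u=0$, and $\phi_p(u)=1+O(u^3)$. For $P\in\cF$ and $d\in D$, set
\[
\Theta_d(s)=\phi_{d_1}(s_1)\,\phi_{d_2}(s_2)\,\phi_{d_3}(s_3)\,(\Delta P)(s+ad)
\in\K[[s]].
\]

Let $\ell_1(P)$ be the coefficient of $s_1^2s_2$ in $\sum_{d\in D}\Theta_d$. The $l$-th
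term of \eqref{split} telescopes to a multiple of $1-\phi_p(s_l)$, which is divisible by
$s_l^3$. So $\ell_1(\cN)=0$. The series $\sum_d\Theta_d$ is antisymmetric, hence has
order at least $3$. So $\ell_1(\mathfrak mH)=0$.

Put $q=(p-1)/2$, so that $qa=1$. Let $\mc T\subset D$ consist of those $d$ for which
$d_2-d_1$, $d_3-d_2$ and $d_1-d_3$ all lie in $\{1,\dots,q\}$ modulo $p$. Set
$\ell_2(P)=\sum_{d\in\mc T}\Theta_d(0)$. The summand depends only on $d$ modulo $p$. For
fixed $d_1,d_3$, the index $d_2$ runs over the cyclic interval from $d_3-q$ to $d_1+q$.
So the term $l=2$ of \eqref{split} telescopes to two boundary terms, with $d_2=d_3-q$
and $d_2=d_1+q+1$. At the first point $s_2-s_3+1=0$, and at the second
$s_2-s_1+1=0$. Thus $g_2$ vanishes at both. By cyclic symmetry $\ell_2(\cN)=0$. Also
$\ell_2(\mathfrak mH)=0$, because $h(ad_l)=0$.

The set $\mc T$ contains $(0,1,q+1)$. Every $S_3$-orbit that meets $\mc T$ does so in
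three cyclically permuted points, which carry the same nonzero weight. Since $p\ne3$ and
symmetric polynomials separate orbits, $\ell_2\ne0$. Finally, for
$P=\prod_l(1-s_l^{p-1})^p$ we have $\ell_1(P)=1$ and $\ell_2(P)=0$. So $\ell_1$ and
$\ell_2$ are independent.
\end{proof}

\subsection{A resonance at $\ka=1$}\label{sec res}

Let $n=2$, $r=1$, $\ka=1$ and $\La_1=-\La_2=a$, where $a\in\K^\times$ is arbitrary. The
point $x$ is regular if $u=x_1-x_2\notin a\F_p$. We have
\[
K_1(x)=1+\frac a{u-a}\,M,\qquad M=\begin{pmatrix}-1&1\\-1&1\end{pmatrix},\qquad M^2=0 .
\]
Since $\sum_{c\in\F_p}(u+ca)^{-1}=-a^{p-1}/h(u)$, we obtain
\[
\tilde K_1(x)=1-\frac{a^p}{h(u)}\,M\ne1 .
\]
On the other hand $h(\La_1)=h(\La_2)=0$, so $K'_1=1$. Thus the nonresonance condition
cannot be omitted from Theorem \ref{thm eig}.

\end{document}
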